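\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Kb}{\overline{K}}
\newcommand{\Ot}{\widetilde{\Omega}}
\newcommand{\Gt}{\widetilde{\Gamma}}
\newcommand{\Lt}{\widetilde{\mathcal{L}}}
\newcommand{\ut}{\widetilde{u}_0}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\oo}{\mathrm{o}}

\begin{document}

\title[A test function approach to the narrow escape problem]{A test function approach to the narrow escape problem in the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a reflected Brownian particle in the unit disk, absorbed on $N$ small windows and started from its quasi-stationary distribution. Leli\`evre, Rachid and Stoltz determined the asymptotics of its exit rate and of the probability that it leaves through a given window. We give a short proof of their results, which consists in inserting explicit test functions into the weak eigenvalue equation. The estimates use only the Rayleigh principle, the Cauchy--Schwarz inequality and the Poincar\'e--Wirtinger inequality of the unperturbed disk. They give smaller remainders for the exit probabilities, and they also prove the formulas which these authors predicted for the three-dimensional ball.
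\end{abstract}

\maketitle

\section{Introduction and Motivation}

A particle which diffuses in a cavity with reflecting walls, such as an ion in a cell, needs a long time to find one of a few small openings. The \emph{narrow escape problem} asks how long this takes and which opening is used. Leli\`evre, Rachid and Stoltz~\cite{LRS} answered both questions in the disk, for a particle started from the quasi-stationary distribution, with tools inspired by semiclassical analysis. The purpose of this paper is to derive their results directly from the weak formulation of the eigenvalue problem.

\subsection{Mathematical framework}

Let $\Omega$ be the open unit disk, and fix distinct points $x^{(1)},\dots,x^{(N)}$ of $\partial\Omega$. The sizes of the windows are encoded by positive numbers $K_1,\dots,K_N$. They depend on a parameter $\varepsilon$ and tend to $0$ with it, at arbitrary relative speeds. We set
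\[
\Kb=K_1+\dots+K_N .
\]
The parameter $\varepsilon$ is always assumed small enough, and is omitted from the notation. The constants $C$, and those implied by $\OO(\cdot)$, do not depend on it.

Two geometries appear in~\cite{LRS}. In the first one, the domain is $\Omega$ and the absorbing set is
\[
\Gamma_{\mathbf D}=\bigcup_{k=1}^N\left\{x\in\partial\Omega,\ |x-x^{(k)}|<\mathrm e^{-1/K_k}\right\}.
\]
The exit event is studied in the second one, which is built from the functions
\begin{equation}\label{eq:w}
f_k(x)=\log|x-x^{(k)}|+\frac{1-|x|^2}{4},\qquad w=1+\sum_{k=1}^NK_kf_k
\end{equation}
(the quasimode of~\cite{LRS} is $-w/\sqrt\pi$). The domain and the absorbing set are now
\[
\Ot=\{x\in\Omega,\ w(x)>0\},\qquad \Gt_{\mathbf D}=\{x\in\Omega,\ w(x)=0\}.
\]
We check in Lemma~\ref{lem:geometry} that $\Ot$ is a Lipschitz domain, and that $\Gt_{\mathbf D}$ consists of $N$ arcs $\Gt_1,\dots,\Gt_N$, with $\Gt_k$ shrinking to $x^{(k)}$. In both geometries, the rest of the boundary is reflecting.

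Denote by $\mathcal L$ and $\Lt$ the operator $-\Delta$ on $\Omega$ and on $\Ot$ respectively. Its domain is the space of $H^1$ functions with Laplacian in $L^2$ which vanish on the absorbing set and satisfy the Neumann condition elsewhere, in the usual variational sense. Equivalently, $\mathcal L$ and $\Lt$ are the operators associated with the form $\int|\nabla v|^2$ on the spaces
\[
V=\left\{v\in H^1(\Omega),\ v_{|\Gamma_{\mathbf D}}=0\right\},\qquad
\widetilde V=\left\{v\in H^1(\Ot),\ v_{|\Gt_{\mathbf D}}=0\right\}.
\]

Let $\lambda$ be the first eigenvalue of $\Lt$, and $u$ the associated positive eigenfunction with $\|u\|_{L^2(\Ot)}=1$. The sign convention of~\cite{LRS} corresponds to $\ut=-u$. The outward normal derivative of $\ut$ is the linear form given by Green's formula:
\begin{equation}\label{eq:Phi}
\Phi(g)=\langle\partial_n\ut,g\rangle=\int_{\Ot}\left(\lambda ug-\nabla u\cdot\nabla g\right),\qquad g\in H^1(\Ot).
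\end{equation}
With this notation, the weak eigenvalue equation reads
\begin{equation}\label{eq:weak}
\forall v\in\widetilde V,\qquad \Phi(v)=0 .
\end{equation}
Fix functions $\chi_k\in C^\infty(\overline\Omega)$, independent of $\varepsilon$, such that $\chi_k=1$ near $x^{(k)}$ and $\chi_k=0$ near $x^{(j)}$ for $j\neq k$. The fluxes through the windows are
\begin{equation}\label{eq:flux}
\int_{\Gt_k}\partial_n\ut=\Phi(\chi_k),\qquad \int_{\Gt_{\mathbf D}}\partial_n\ut=\Phi(1).
\end{equation}

Finally, let $(X_t)_{t\geq0}$ be the reflected Brownian motion in $\overline\Omega$ with generator $\Delta$, and $\tau$ the time at which it reaches the closure of $\Gt_{\mathbf D}$. Its quasi-stationary distribution $\nu$ has density proportional to $u$. When $X_0\sim\nu$, the time $\tau$ is exponential with parameter $\lambda$ and independent of $X_\tau$ (see for instance~\cite{LLLP,CLNSV}), and the probability of leaving through the $k$-th window is
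\begin{equation}\label{eq:pk}
p_k=\frac{\Phi(\chi_k)}{\Phi(1)} .
\end{equation}
Formulas~\eqref{eq:flux} and~\eqref{eq:pk} concern a fixed $\varepsilon$ and only serve to interpret $\Phi$. For completeness, Appendix~\ref{app:flux} proves~\eqref{eq:pk} and shows that the left-hand sides in~\eqref{eq:flux} are ordinary integrals.

\subsection{Main results}

The first result isolates the first eigenvalue.

\begin{theo}\label{th:spectrum}
The operators $\mathcal L$ and $\Lt$ are nonnegative and self-adjoint, with compact resolvent. For $\varepsilon$ small enough, each of them has exactly one eigenvalue in $[0,5\Kb]$, counted with multiplicity.
\end{theo}

The next two results describe the exit event.

\begin{theo}\label{th:time}
As $\varepsilon\to0$,
\begin{equation}\label{eq:time}
\lambda=\Kb+\OO\big(\Kb^2\big),\qquad
\int_{\Gt_{\mathbf D}}\partial_n\ut=\sqrt\pi\,\Kb+\OO\big(\Kb^2\big).
\end{equation}
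\end{theo}

\begin{theo}\label{th:point}
For each $k\in\{1,\dots,N\}$, as $\varepsilon\to0$,
\begin{equation}\label{eq:point}
\int_{\Gt_k}\partial_n\ut=\sqrt\pi\,K_k+\OO\big(\Kb^2\big),\qquad
p_k=\frac{K_k}{\Kb}+\OO\big(\Kb\big).
\end{equation}
\end{theo}

These statements contain Theorems~1.2, 1.5 and~1.6 of~\cite{LRS}, where the two remainders in~\eqref{eq:point} are $\OO(\Kb^{3/2})$ and $\OO(\Kb^{1/2})$. No result of~\cite{LRS} is used below.

\subsubsection*{Idea of the proof}
The function $w$ vanishes on the windows, hence so does $gw$ for any smooth function $g$. By~\eqref{eq:weak}, $\Phi(gw)=0$, that is,
\[
\Phi(g)=-\sum_{j=1}^NK_j\,\Phi(gf_j).
\]
The small factors $K_j$ are now explicit, so that a rough evaluation of $\Phi(gf_j)$ is enough. Write $gf_j$ as the sum of $g(x^{(j)})f_j$ and of a fixed function of $H^1(\Omega)$. One integration by parts shows that $\Phi(f_j)$ is close to $-\sqrt\pi$. On a fixed function of $H^1(\Omega)$, the form $\Phi$ is small by the Cauchy--Schwarz inequality. The choice $g=1$ gives the exit time, and the choice $g=\chi_k$ gives the exit point.

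\subsection{Bibliographic comments}

Asymptotics of the mean exit time in two dimensions were derived in~\cite{SSH,PWPK}. Proofs were given in~\cite{AKKL} by layer potentials and in~\cite{CF} by comparison arguments. The functions $f_k$ are, up to normalization, the classical Neumann functions of the disk with a pole on the boundary. Eigenvalue asymptotics in terms of capacities can be found in~\cite{FNO}.

The function $w$ and the domain $\Ot$ are due to~\cite{LRS}. The proof given there compares the eigenfunction with the quasimode. It establishes a spectral gap through a Poincar\'e--Wirtinger inequality on $\Ot$ which is uniform in $\varepsilon$, and estimates a spectral projector by a contour integral. It then bounds the gradient and the Laplacian of the error, and computes the flux of the quasimode through small arcs. It also uses the Laplacian on $1$-forms and regularity theory for mixed boundary value problems.

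Several works have since extended these results. General planar domains, with windows lying on the boundary, are treated to arbitrary order in~\cite{CLNV}, and deterministic initial conditions in~\cite{DLNN}. Spherical holes in any dimension are treated in~\cite{CLNSV}, where the remainder $\OO(\Kb)$ for the exit probabilities is already obtained in dimension two. The argument of~\cite{CLNSV} is condensed into a general criterion, stated in dimension three, in~\cite[Section~2.3]{Ca}. This is the shortest earlier route we know of, and the closest to ours, since it also works with each $f_k$ separately. It requires sup norm estimates of each $K_kf_k$ on each window, and a Poincar\'e--Wirtinger inequality on the perforated domains, uniform in $\varepsilon$. The normal derivative is handled as a Radon measure of constant sign~\cite[Proposition~1.3]{CLNSV}.

Our estimates need none of these three ingredients. Multiplying $w$ by $g$ removes all boundary terms, and extending $u$ by zero reduces the spectral input to the Neumann gap of the fixed disk. This relies on the exact vanishing of $w$ on the windows. We do not claim to recover the results of~\cite{CLNV,CLNSV,Ca} in their other geometries.

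The devices we use are classical in another context. Testing an equation against a smooth function times a corrector which vanishes on the holes, after extension by zero, is Tartar's method of oscillating test functions, as applied to perforated domains by Cioranescu and Murat~\cite{CM}. Taking the torsion function (here $w/\Kb$) as the corrector is done in~\cite{DMG,DMM}. What we add is the observation that, in the setting of~\cite{LRS}, this single identity gives every flux together with its error term.

\subsection{Outline of the paper}

Section~\ref{sec:spectral} describes $\Ot$ and proves Theorem~\ref{th:spectrum}. Theorems~\ref{th:time} and~\ref{th:point} are proved in Sections~\ref{sec:time} and~\ref{sec:point}. Appendix~\ref{app:flux} justifies~\eqref{eq:flux} and~\eqref{eq:pk}, and Appendix~\ref{app:3d} deals with the three-dimensional ball.

\section{Spectral analysis}\label{sec:spectral}

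We first check that the problem on $\Ot$ is well posed, and then bound the first two eigenvalues.

\subsection{First properties of the modified domain}

\begin{lem}\label{lem:geometry}
The set $\Ot$ is a connected Lipschitz domain whose closure contains none of the points $x^{(k)}$. The set $\Gt_{\mathbf D}=\Omega\cap\partial\Ot$ is the union of $N$ disjoint smooth arcs $\Gt_k$, and $|x-x^{(k)}|\leq 2K_k$ on $\Gt_k$.
\end{lem}

\begin{proof}
Fix $k$ and write $e=x^{(k)}$. We flatten the boundary by the inversion $x=-e+2(\zeta+e)/|\zeta+e|^2$, for which
\[
|x-e|=\frac{2|\zeta|}{|\zeta+e|},\qquad 1-|x|^2=\frac{4\,\zeta\cdot e}{|\zeta+e|^2}.
\]
Write $\zeta=r\omega$, with $\omega$ in the half-circle $S=\{|\omega|=1,\ \omega\cdot e\geq0\}$. The condition $r\leq r_0$ defines a compact neighborhood $U_k$ of $x^{(k)}$ in $\overline\Omega$. We fix $r_0$ so small that $U_1,\dots,U_N$ are disjoint. Outside these sets, $w=1+\OO(\Kb)>0$. In $U_k$,
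\begin{equation}\label{eq:local}
w=1+K_k\log r+h(r,\omega),\qquad h\text{ smooth},\qquad |h|+|\partial_rh|\leq C\Kb .
\end{equation}
For $r\geq K_k$, this gives $w\geq1+K_k\log K_k-C\Kb>0$. For $r\leq K_k$, it gives $\partial_rw\geq1-C\Kb>0$, and $w\to-\infty$ as $r\to0$. By the implicit function theorem, there is a smooth function $R_k:S\to(0,K_k)$ such that $w$ has the sign of $r-R_k(\omega)$ in $U_k$. The graph $r=R_k(\omega)$ is transverse to the flat boundary $\omega\cdot e=0$, so $\Ot$ is Lipschitz. It is connected, because increasing $r$ leads from any point of $\Ot\cap U_k$ to the connected set $\Omega\setminus\bigcup_jU_j$.
\end{proof}

A function of $\widetilde V$ has zero trace on $\Omega\cap\partial\Ot$, so its extension by zero belongs to $H^1(\Omega)$. \emph{From now on, we regard $\widetilde V$ as a subspace of $H^1(\Omega)$.}

\begin{lem}\label{lem:green}
For any $k\in\{1,\dots,N\}$ and $v\in\widetilde V$,
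\begin{equation}\label{eq:green}
\int_{\Ot}\nabla f_k\cdot\nabla v=\int_{\Ot}v .
\end{equation}
\end{lem}

\begin{proof}
The function $f_k$ is smooth on the closure of $\Ot$, and $-\Delta f_k=1$. On $\partial\Omega\setminus\{x^{(k)}\}$,
\[
\partial_nf_k=\frac{1-x\cdot x^{(k)}}{|x-x^{(k)}|^2}-\frac12=0 .
\]
Since $v=0$ on $\Gt_{\mathbf D}$, Green's formula has no boundary term.
\end{proof}

\subsection{Proof of Theorem~\ref{th:spectrum}}

As in~\cite[Section~2]{LRS}, we compare with the Neumann problem and use truncations of $w$ as trial functions.

The spaces $V$ and $\widetilde V$ are closed in $H^1(\Omega)$, which is compactly embedded in $L^2(\Omega)$. This gives the first assertion. By the min-max principle, it also shows that the second eigenvalue of each operator is at least $\mu$, the first positive Neumann eigenvalue of the disk. Since $5\Kb<\mu$ for small $\varepsilon$, it remains to bound the first eigenvalues.

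The positive part $w_+$ belongs to $\widetilde V$. Since $f_k\in L^2(\Omega)$, both $w$ and $w_+$ tend to $1$ in $L^2(\Omega)$. Take $v=w_+$ in~\eqref{eq:green}, multiply by $K_k$ and sum over $k$:
\[
\int_\Omega|\nabla w_+|^2=\Kb\int_\Omega w_+=(\pi+\oo(1))\Kb .
\]
As $\|w_+\|^2_{L^2(\Omega)}\to\pi$, the Rayleigh principle yields
\begin{equation}\label{eq:apriori}
\lambda\leq(1+\oo(1))\Kb .
\end{equation}
On $\Gamma_{\mathbf D}$ one has $w\leq\Kb\log2<1/2$, so that $(w-1/2)_+\in V$. The energy of this function is at most that of $w_+$, and its squared $L^2$ norm tends to $\pi/4$. The first eigenvalue of $\mathcal L$ is therefore at most $(4+\oo(1))\Kb$. \qed

\section{Mean first exit time}\label{sec:time}

In this section, we test the eigenvalue equation against $w$. Set $m=\int_{\Ot}u>0$.

\begin{lem}\label{lem:mass}
One has $m=\sqrt\pi+\OO(\Kb)$ and, for any $j\in\{1,\dots,N\}$,
\begin{equation}\label{eq:Phif}
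\Phi(f_j)=-\sqrt\pi+\OO(\Kb).
\end{equation}
\end{lem}

\begin{proof}
Apply the Poincar\'e--Wirtinger inequality of the disk to $u$, extended by zero:
\[
0\leq1-\frac{m^2}{\pi}=\int_\Omega\Big(u-\frac m\pi\Big)^2\leq\frac1\mu\int_\Omega|\nabla u|^2=\frac\lambda\mu .
\]
The estimate of $m$ follows from~\eqref{eq:apriori}. Next, \eqref{eq:green} with $v=u$ gives $\Phi(f_j)=\lambda\int_{\Ot}uf_j-m$, and $\left|\int_{\Ot}uf_j\right|\leq\|f_j\|_{L^2(\Omega)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:time}]
By~\eqref{eq:weak}, $\Phi(w)=0$. In view of~\eqref{eq:w} and~\eqref{eq:Phif}, this means that
\[
\lambda m=\Phi(1)=-\sum_{j=1}^NK_j\Phi(f_j)=\sqrt\pi\,\Kb+\OO\big(\Kb^2\big).
\]
This is the second estimate in~\eqref{eq:time}. Dividing by $m=\sqrt\pi+\OO(\Kb)$ gives the first one.
\end{proof}

\section{Law of the first exit point}\label{sec:point}

We now test the eigenvalue equation against $gw$.

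\begin{prop}\label{prop:main}
Let $g\in C^\infty(\overline\Omega)$ be independent of $\varepsilon$. Then, with a constant depending on $g$,
\begin{equation}\label{eq:main}
\Phi(g)=\sqrt\pi\sum_{j=1}^NK_j\,g(x^{(j)})+\OO\big(\Kb^{3/2}\big).
\end{equation}
If $g$ is constant near each point $x^{(j)}$, the remainder is $\OO(\Kb^2)$.
\end{prop}

\begin{proof}
Set $g_j=\big(g-g(x^{(j)})\big)f_j$, so that
\[
gw=g+\sum_{j=1}^NK_j\,g(x^{(j)})f_j+\sum_{j=1}^NK_j\,g_j .
\]
The restriction of $gw$ to $\Ot$ belongs to $\widetilde V$. Hence, by~\eqref{eq:weak},
\begin{equation}\label{eq:identity}
\Phi(g)=-\sum_{j=1}^NK_j\,g(x^{(j)})\,\Phi(f_j)-\sum_{j=1}^NK_j\,\Phi(g_j).
\end{equation}
By~\eqref{eq:Phif}, the first term on the right is $\sqrt\pi\sum_jK_jg(x^{(j)})+\OO(\Kb^2)$.

The function $g_j$ does not depend on $\varepsilon$. It belongs to $H^1(\Omega)$, because it is smooth in $\Omega$ and
\begin{equation}\label{eq:H1}
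|g_j|+|\nabla g_j|\leq C\left(|f_j|+|x-x^{(j)}|\,|\nabla f_j|\right)\in L^2(\Omega).
\end{equation}
The Cauchy--Schwarz inequality in~\eqref{eq:Phi}, together with~\eqref{eq:apriori}, thus gives
\[
|\Phi(g_j)|\leq\lambda\|g_j\|_{L^2(\Omega)}+\sqrt\lambda\,\|\nabla g_j\|_{L^2(\Omega)}=\OO\big(\Kb^{1/2}\big),
\]
which proves~\eqref{eq:main}.

If $g$ is constant near $x^{(j)}$, then $g_j\in C^\infty(\overline\Omega)$. We may therefore apply~\eqref{eq:main} to $g_j$, and obtain $\Phi(g_j)=\OO(\Kb)$. Inserting this bound in~\eqref{eq:identity} proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:point}]
Proposition~\ref{prop:main} with $g=\chi_k$ gives $\Phi(\chi_k)=\sqrt\pi\,K_k+\OO(\Kb^2)$. Dividing by $\Phi(1)=\sqrt\pi\,\Kb\,(1+\OO(\Kb))$ gives the estimate of $p_k$.
\end{proof}

\appendix

\section{The normal derivative and the exit probabilities}\label{app:flux}

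We justify here~\eqref{eq:flux} and~\eqref{eq:pk}, for a fixed small $\varepsilon$. By~\eqref{eq:weak}, $\Phi(\chi_k)$ only depends on the values of $\chi_k$ on $\Gt_{\mathbf D}$. With the notation of the proof of Lemma~\ref{lem:geometry}, we may thus take $\chi_k=\eta(r)$ in $U_k$ and $\chi_k=0$ elsewhere, where $\eta$ is smooth, $\eta=1$ on $[0,r_0/3]$ and $\eta=0$ on $[r_0/2,r_0]$. Since the inversion preserves angles, $\partial_n\chi_k=0$ on $\partial\Omega$.

\begin{lem}\label{lem:L2}
The normal derivative $\partial_n\ut$ belongs to $L^2(\Gt_k)$, and $\Phi(\chi_kg)=\int_{\Gt_k}g\,\partial_n\ut\,\mathrm d\sigma$ for any function $g$ smooth on $U_k$. In particular, \eqref{eq:flux} holds with ordinary integrals.
\end{lem}

\begin{proof}
In the variable $\zeta$, the function $u$ has its Laplacian in $L^2$ and satisfies the Neumann condition on the flat boundary. Extend $u$ and $R_k$ by even reflection. We obtain an $H^1$ function on the ring $\{R_k(\omega)<r<r_0\}$, with Laplacian in $L^2$, which vanishes on the inner boundary. Since $\partial_nw=0$ on the reflecting boundary, the derivative of $R_k$ vanishes at both ends of $S$, so the ring is of class $C^2$.

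On a bounded $C^2$ domain, a function of $H^1_0$ with Laplacian in $L^2$ belongs to $H^2$~\cite[Theorem~8.12]{GT}. After a cutoff near $r=r_0$, this shows that $u$ is $H^2$ on $\Ot\cap\{r<3r_0/4\}$. The formula for $\Phi(\chi_kg)$ is then Green's formula. Finally, $\Phi(1)=\sum_k\Phi(\chi_k)$ by~\eqref{eq:weak}.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:pk}]
The semigroup of the absorbed process is $\mathrm e^{-t\Lt}$ (see~\cite[Section~4.4]{FOT}). By self-adjointness, for any bounded measurable function $\phi$,
\[
\mathbb E_\nu\left[\phi(X_t)\mathbf 1_{t<\tau}\right]=\frac{\mathrm e^{-\lambda t}}{m}\int_{\Ot}u\phi .
\]
Since $\partial_n\chi_k=0$ on $\partial\Omega$, It\^o's formula and an integration by parts give
\[
p_k=\mathbb E_\nu[\chi_k(X_\tau)]
=\mathbb E_\nu\Big[\chi_k(X_0)+\int_0^\tau\Delta\chi_k(X_t)\,\mathrm dt\Big]
=\frac1m\int_{\Ot}u\Big(\chi_k+\frac{\Delta\chi_k}{\lambda}\Big)=\frac{\Phi(\chi_k)}{\lambda m},
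\]
and $\lambda m=\Phi(1)$.
\end{proof}

\begin{rem}
The sign of the normal derivative has not been used so far. It turns the remainders in~\eqref{eq:point} into relative ones. Indeed, $\partial_n\ut\geq0$ on $\Gt_k$, because $\ut$ is negative in $\Ot$ and vanishes on $\Gt_k$. Lemma~\ref{lem:L2} then gives $|\Phi(\chi_kf_j)|\leq C\Phi(\chi_k)$ for $j\neq k$, and~\eqref{eq:identity} with $g=\chi_k$ becomes
\[
\Phi(\chi_k)=K_k\big(\sqrt\pi+\OO(\Kb)\big)+\OO(\Kb)\,\Phi(\chi_k).
\]
Hence $p_k=(K_k/\Kb)\big(1+\OO(\Kb)\big)$, however small $K_k$ is compared with $\Kb$.
\end{rem}

\section{The three-dimensional ball}\label{app:3d}

Let now $\Omega$ be the unit ball of $\mathbb R^3$. Following~\cite[Appendix~B]{LRS}, set
\[
f_k(x)=-\frac{2}{3s}-\frac{|x|^2}{6}+\frac13\log\big(1-x\cdot x^{(k)}+s\big),\qquad s=|x-x^{(k)}|,
\]
and define $w$, $\Ot$, $\lambda$, $\Phi$ and $p_k$ as before. The leading terms below are predicted without proof in that appendix. For exactly spherical holes, the leading terms of $\lambda$ and $p_k$ are obtained in~\cite{CLNSV}, with an additional logarithm in the remainders.

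\begin{theo}
As $\varepsilon\to0$, for each $k\in\{1,\dots,N\}$,
\[
\lambda=\Kb+\OO\big(\Kb^2\big),\qquad
\Phi(\chi_k)=\sqrt{|\Omega|}\,K_k+\OO\big(\Kb^2\big),\qquad
p_k=\frac{K_k}{\Kb}+\OO\big(\Kb\big).
\]
\end{theo}

\begin{proof}
In the analysis of $\Lt$, the expression of $f_k$ was used in three places, which we check in turn.

In the coordinates of Lemma~\ref{lem:geometry},
\[
\frac2s=\frac{|\zeta+e|}{r},\qquad
\frac{1-x\cdot e+s}{r}=\frac{2(r+\omega\cdot e)}{|\zeta+e|^2}+\frac{2}{|\zeta+e|}.
\]
Thus~\eqref{eq:local} holds with $\frac13(\log r-1/r)$ in place of $\log r$. Again $w>0$ for $r\geq K_k$ and $\partial_rw>0$ for $r\leq K_k$, so the lemma holds, with surfaces in place of arcs.

The first and third terms of $f_k$ are harmonic in $\Omega$, so $-\Delta f_k=1$. On the unit sphere, the normal derivatives of the three terms are $\frac1{3s}$, $-\frac13$ and $\frac13-\frac1{3s}$. Their sum vanishes, so Lemma~\ref{lem:green} holds.

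Finally, $|f_k|+s|\nabla f_k|\leq C/s$, which is square integrable on $\Omega$. Hence $f_k\in L^2(\Omega)$ and~\eqref{eq:H1} holds.

The proofs of~\eqref{eq:apriori} and~\eqref{eq:pk}, and Sections~\ref{sec:time} and~\ref{sec:point}, now apply word for word, with $|\Omega|$ in place of $\pi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKKL} H.~Ammari, K.~Kalimeris, H.~Kang and H.~Lee, \emph{Layer potential techniques for the narrow escape problem}, J. Math. Pures Appl. 97 (2012), 66--84.

\bibitem{Ca} L.~Carillo, \emph{Narrow escape problems beyond spherical holes: slits and tubes}, arXiv:2610.26514 (2026).

\bibitem{CLNSV} L.~Carillo, T.~Leli\`evre, T.~Normand, G.~Stoltz and U.~Vaes, \emph{The narrow escape problem in arbitrary dimension}, arXiv:2608.02212 (2026).

\bibitem{CLNV} L.~Carillo, T.~Leli\`evre, T.~Normand and U.~Vaes, \emph{A spectral approach to the narrow escape problem in two-dimensional domains}, arXiv:2608.05007 (2026).

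\bibitem{CF} X.~Chen and A.~Friedman, \emph{Asymptotic analysis for the narrow escape problem}, SIAM J. Math. Anal. 43 (2011), 2542--2563.

\bibitem{CM} D.~Cioranescu and F.~Murat, \emph{A strange term coming from nowhere}, in Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 45--93.

\bibitem{DMG} G.~Dal Maso and A.~Garroni, \emph{New results on the asymptotic behavior of Dirichlet problems in perforated domains}, Math. Models Methods Appl. Sci. 4 (1994), 373--407.

\bibitem{DMM} G.~Dal Maso and F.~Murat, \emph{Asymptotic behaviour and correctors for linear Dirichlet problems with simultaneously varying operators and domains}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21 (2004), 445--486.

\bibitem{DLNN} L.~Delande, T.~Leli\`evre, B.~Nectoux and T.~Normand, \emph{The two-dimensional narrow escape problem with deterministic initial condition: mean escape time and escape location probabilities}, arXiv:2610.32829 (2026).

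\bibitem{FNO} V.~Felli, B.~Noris and R.~Ognibene, \emph{Eigenvalues of the Laplacian with moving mixed boundary conditions: the case of disappearing Dirichlet region}, arXiv:2001.07989 (2020).

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd edition, De Gruyter, 2011.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{LLLP} C.~Le Bris, T.~Leli\`evre, M.~Luskin and D.~Perez, \emph{A mathematical formalization of the parallel replica dynamics}, Monte Carlo Methods Appl. 18 (2012), 119--146.

\bibitem{LRS} T.~Leli\`evre, M.~Rachid and G.~Stoltz, \emph{A spectral approach to the narrow escape problem in the disk}, arXiv:2401.06903 (2024).

\bibitem{PWPK} S.~Pillay, M.~J.~Ward, A.~Peirce and T.~Kolokolnikov, \emph{An asymptotic analysis of the mean first passage time for narrow escape problems. Part~I: two-dimensional domains}, Multiscale Model. Simul. 8 (2010), 803--835.

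\bibitem{SSH} A.~Singer, Z.~Schuss and D.~Holcman, \emph{Narrow escape, Part~II: the circular disk}, J. Stat. Phys. 122 (2006), 465--489.

\end{thebibliography}

\end{document}
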